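# Finite verification of Navier–Stokes regularity on scale-critical balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sadowski showed that, if the periodic Navier–Stokes equations are regular, then regularity for all data in a ball of $H^1$ can be verified by a finite computation. We prove verification theorems for balls of the critical spaces $\dot H^{1/2}$, $L^3$ and $\dot B^{-1+3/r}_{r,q}$, on both $\mathbb R^3$ and the torus. On $\mathbb R^3$ the algorithm halts if and only if the ball is regular. With no regularity hypothesis, we show that the optimal a priori bound on a critical ball is determined, up to any prescribed ceiling and error, by an explicit finite set of trigonometric polynomials.

## 1. Introduction

### Setting

We consider
$$\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=0,\qquad \nabla\cdot u=0,\qquad u(0)=a$$
on $\Omega_L=\mathbb R^3/L\mathbb Z^3$, $0<L<\infty$, and on $\Omega_\infty=\mathbb R^3$. Data are real and divergence free, and have mean zero if $L<\infty$. Lebesgue measure is not normalised.

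Fix one of the following spaces $X$, with the indicated exponents $(r,q)$:

- $\dot H^{1/2}$, with norm $\||\nabla|^{1/2}a\|_2$ and $(r,q)=(2,2)$;
- $L^3$, with $(r,q)=(3,3)$;
- $\dot B^{-1+3/r}_{r,q}$, for rational $3<r<\infty$ and $1\le q<\infty$, with norm $\big\|t^{(1-3/r)/2}\|e^{t\Delta}a\|_r\big\|_{L^q((0,\infty),dt/t)}$.

Put $p=\lceil\max(4,r,q)\rceil$. Let $\mathcal B_L(R)$ be the set of data on $\Omega_L$ with $\|a\|_X\le R$. Each datum has a maximal strong solution $u$ on $(0,T^*(a))$. A set of data is *regular* if $T^*=\infty$ for all its members.

Set $\mu_a(t)=\sqrt t\,\|u(t)\|_\infty$ for $t<T^*$, and $\mu_a(t)=\infty$ otherwise. Define
$$m(a,T)=\sup_{0<t\le T}\mu_a(t),\qquad m(a)=\sup_{t>0}\mu_a(t),$$
$$F_{\mathbb R}(R)=\sup_{a\in\mathcal B_\infty(R)}m(a),\qquad F_{\mathbb T}(R)=\sup_{a\in\mathcal B_1(R)}m(a).$$
Thus $F_{\mathbb R}$ and $F_{\mathbb T}$ are the optimal constants, possibly infinite, in the estimate $\|u(t)\|_\infty\le Ft^{-1/2}$.

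### Previous results

Chernyshenko, Constantin, Robinson and Titi [3] and Dashti and Robinson [4] showed that regularity of a single periodic solution can be verified numerically. Robinson and Sadowski [1] extended this to balls of $H^1(\mathbb T^3)$, assuming regularity for all data. The best verification theorem for arbitrary balls that I know is due to Marín-Rubio, Robinson and Sadowski [2]. It also concerns balls of $H^1(\mathbb T^3)$, but assumes only that the given ball is regular. It uses robustness of regularity in $\dot H^{1/2}$ and compactness of the ball in that space. Later a posteriori results [5–8] concern individual solutions or neighbourhoods of particular families.

Qualitative regularity is known to imply uniform bounds. This is due to Tao [9] in $H^1(\mathbb T^3)$, and to Gallagher [10] and Rusin and Šverák [11] for critical data on $\mathbb R^3$. The related theory of weak stability and minimal blow-up data is developed in [11–14]. These arguments use compactness and contradiction, and do not give a way to compute the bounds. Robinson [15] compared large tori with $\mathbb R^3$ for a fixed datum.

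The recent blow-up construction with smooth forcing (see [16]) does not decide the unforced problem. We assume nothing about its answer.

### New results

**Theorem A (verification of critical balls).** For each $X$ there are two algorithms, taking a rational $R>0$ as input, with the following properties.

1. The first halts if and only if $\mathcal B_\infty(R)$ is regular. This is equivalent to $F_{\mathbb R}(R)<\infty$.
2. The second halts if and only if $F_{\mathbb T}(R)<\infty$. This is equivalent to regularity of both $\mathcal B_1(R)$ and $\mathcal B_\infty(R)$.

The algorithms run through stages indexed by integers $M$. If the corresponding bound $F$ is finite, they halt by stage $\lceil\max(3,R,F+2)\rceil$.

Stage $M$ is the following unconditional computation. Write $[x]_M=\min(x,M)$.

**Theorem B (finite reduction).** Given a rational $R>0$ and an integer $M\ge\max(3,R)$, one can construct times $0<\tau<1<T$, an integer $N$, and a set $\mathcal N\subset\mathcal B_1(R)$ of at most $e^{N^4}$ trigonometric polynomials of degree less than $N$ in each variable, such that
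$$\max(N,1/\tau)\le\exp\exp(CM^{2p}),\qquad T\le CM^{16p},$$
and
$$\Big|[F_{\mathbb R}(R)]_M-\big[\max_{b\in\mathcal N}m(b,\tau)\big]_M\Big|\le\frac1M,\qquad
\Big|[F_{\mathbb T}(R)]_M-\big[\max_{b\in\mathcal N}m(b,T)\big]_M\Big|\le\frac1M .$$
Both truncated maxima can be computed to within $1/M$ by finitely many Galerkin computations.

The subcritical case needs no reference to $\mathbb R^3$. Taking $s=1$ below recovers [1, 2], with a bound on the test set.

**Theorem C.** Let $s\in(1/2,1]$ be rational. Replace $\mathcal B_1(R)$ by the ball $\{\||\nabla|^sa\|_2\le R\}$ on $\Omega_1$, also in the definition of $F_{\mathbb T}$. Then the periodic part of Theorem B holds with $N\le\exp(C_sM^8)$. The resulting algorithm halts if and only if this ball is regular.

Theorem B shows that $1/(1+F_{\mathbb R}(R))$ and $1/(1+F_{\mathbb T}(R))$ can be computed to any accuracy, whether or not singularities exist. Running the first algorithm of Theorem A on all rational $R$ in parallel gives a computable nondecreasing sequence converging to the minimal blow-up norm of [11–13], which may be infinite.

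**Scope.** The algorithms are far too expensive for practical use, and they do not certify blow-up. I do not prove that regularity of the periodic critical ball alone makes the second algorithm halt. Theorem A does show that whole-space regularity is necessary for $F_{\mathbb T}(R)$ to be finite.

On $\mathbb R^3$, critical norms are the only homogeneous norms for which the radius matters: for any other, scaling makes regularity of one ball equivalent to regularity of all balls. The spaces with $q=\infty$ and $BMO^{-1}$ are not covered. Bounded sets of $BMO^{-1}$ can generate arbitrarily large global solutions [17].

### Method

A critical ball has no finite net in the critical norm, and local theory gives it no uniform existence time. The arguments of [1, 2] therefore do not apply.

We rescale a solution about the first point where $\sqrt t\,|u|$ reaches a given level, as [11] does at a singular point. The value at this point turns out to be Lipschitz in a weak norm of the datum, with an explicit constant (Lemma 2). The two solutions being compared may live on different domains. We then move data between domains without increasing the radius of the ball (Lemma 4). This reduces all small scales, and $\mathbb R^3$ itself, to a single torus.

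Lemma 1 uses Calderón's splitting [18], in a Besov form similar to that of [14], together with Tao's device of frequency envelopes.

## 2. Preliminaries

Constants $C$ depend only on $X$, and never on $L$. They come from explicit convolution and Sobolev inequalities. The algorithms use fixed integer upper bounds for finitely many of them.

We regard functions on $\Omega_L$ as periodic functions on $\mathbb R^3$. The map
$$S_{x_0,\lambda}a=\lambda a(x_0+\lambda\,\cdot)$$
takes $\mathcal B_L(R)$ onto $\mathcal B_{L/\lambda}(R)$, and $\mu_{S_{x_0,\lambda}a}(t)=\mu_a(\lambda^2t)$.

Let $\mathbb P$ be the Leray projection. On every $\Omega_L$, the operator $e^{t\Delta}\mathbb P\nabla\cdot$ is convolution over $\mathbb R^3$ with the same Oseen kernel, which satisfies
$$|K_t(x)|\le C(\sqrt t+|x|)^{-4}.\tag{1}$$
The equations take the form
$$u=e^{t\Delta}a-B(u,u),\qquad B(f,g)(t)=\int_0^te^{(t-s)\Delta}\mathbb P\sum_k\partial_k(f_kg)(s)\,ds .$$

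Let $P_j$ be the usual Littlewood–Paley operators, with nonnegative symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Bernstein's inequalities hold uniformly in $L$, because $P_j=0$ on $\Omega_L$ unless $2^{j+1}\ge2\pi/L$. Put
$$\delta=\frac1{4p},\qquad \alpha=\frac12-\frac3{2p},\qquad d_j=2^{j(3/r-1)}\|P_ja\|_r,\qquad c_j(a)=\sum_i2^{-\delta|i-j|}d_i .$$
The standard embedding $X\subset\dot B^{-1+3/r}_{r,q}$ and the inequalities of Young and Bernstein give
$$\|(c_j)\|_{\ell^p}\le C\|a\|_X,\qquad \|P_ia\|_\beta\le C\,2^{i(1-3/\beta)}d_i\quad(r\le\beta\le\infty).\tag{2}$$
Summing the bounds $\|e^{t\Delta}P_ia\|_\beta\le Ce^{-t4^i/C}\|P_ia\|_\beta$ gives, for $k=0,1,2$ and $\beta\in\{p,\infty\}$,
$$t^{(k+1-3/\beta)/2}\|\nabla^ke^{t\Delta}a\|_\beta\le C\|a\|_X,\qquad \int_0^\infty\big(t^\alpha\|e^{t\Delta}a\|_p\big)^p\frac{dt}t\le C\|a\|_X^p.\tag{3}$$

We use the following classical local theory (Kato's method; see [19, 20]).

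- There is a unique maximal mild solution $u\in C((0,T^*);L^p\cap L^\infty)$ with $t^\alpha\|u(t)\|_p+\sqrt t\|u(t)\|_\infty\to0$ as $t\to0$.
- It is smooth for $t>0$, with bounded derivatives at each time. It is the usual strong solution for data in $H^1$, $\dot H^{1/2}$ or $L^3$.
- If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$.
- For bounded data, $\|u(t)\|_\infty\le2\|a\|_\infty$ when $t\le (C\|a\|_\infty)^{-2}$.

In particular $\mu_a:(0,\infty)\to[0,\infty]$ is continuous and $\mu_a(0+)=0$.

## 3. The solution is small at most scales

**Lemma 1.** There is $c_*>0$, depending only on $X$, such that $c_j(a)\le c_*$ implies
$$\mu_a(t)\le Cc_j(a)\qquad\text{for }4^{-j-1}\le t\le4^{-j},\ t<T^*(a).$$

*Proof.* By scaling take $j=0$. Put $c=c_0(a)$ and $\sigma=1-\delta$. We may assume $c>0$ and $T^*>1/4$.

*Step 0: small subcritical data.* Suppose $b$ is divergence free and $\|e^{t\Delta}b\|_\infty\le\eta t^{-\sigma/2}$ on $(0,1]$, with $\eta$ small. For $t\le 1$ we have $\int_0^t(t-s)^{-1/2}s^{-\sigma}ds\le Ct^{-\sigma/2}$. By (1) and contraction there is a mild solution $V$ with datum $b$ such that
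$$\|V(t)\|_\infty\le2\eta t^{-\sigma/2}\qquad(0<t\le1).$$
A continuity argument gives the same bound for a smooth bounded solution with such a datum, for as long as it exists in $(0,1]$.

*Step 1: splitting.* For $i\ge1$ let $f_i=P_ia\,\mathbf 1_{\{|P_ia|>c2^{\sigma i}\}}$. Since $d_i\le2^{\delta i}c$, (2) gives
$$\|f_i\|_2^2\le(c2^{\sigma i})^{2-p}\|P_ia\|_p^p\le Cc^22^{i(-1+(2p-2)\delta)}\le Cc^22^{-i/2}.$$
Let $\tilde P_i=P_{i-1}+P_i+P_{i+1}$, and set $a^1=\sum_{i\ge1}\mathbb P\tilde P_if_i$. Then $\|a^1\|_2\le Cc$. The remainder
$$b=a-a^1=\sum_{i\le0}P_ia+\sum_{i\ge1}\mathbb P\tilde P_i(P_ia-f_i)$$
satisfies, for $t\le 1$,
$$\|e^{t\Delta}b\|_\infty\le Cc\Big(1+\sum_{i\ge1}2^{\sigma i}e^{-t4^i/C}\Big)\le Cct^{-\sigma/2}.$$
Let $V$ be the solution from Step 0 with datum $b$.

*Step 2: energy.* On $I=(0,1]\cap(0,T^*)$, the field $w=u-V$ solves
$$w=e^{t\Delta}a^1-B(u,w)-B(w,V).$$
We first check that $w$ has finite energy. Consider the linear map $f\mapsto B(u,f)+B(f,V)$ on $(0,t_0]$ in each of the norms
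$$\sup_t\|f(t)\|_{L^2(\Omega_L)},\qquad \sup_{t,y}t^{\sigma/2}\|f(t)\|_{L^2(y+[0,1]^3)}.$$
By (1), both operator norms are at most $C\sup_{t\le t_0}\sqrt t(\|u\|_\infty+\|V\|_\infty)$, which tends to zero with $t_0$. The second norm of $w$ is finite, because $\alpha\le\sigma/2$.

For small $t_0$, therefore, $w$ equals its Neumann series, and this series also converges in the first norm. It follows that $w(t)\to a^1$ in $L^2$ as $t\to0$. At positive times the coefficients $u,V$ are locally bounded, so the same argument continues to give $w\in C(I;L^2)$.

The energy identity for the heat equation now applies at positive times. Since $u$ is divergence free,
$$\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2=2\int (w\cdot\nabla w)\cdot V\le\|\nabla w\|_2^2+\|V\|_\infty^2\|w\|_2^2 .$$
As $\int_0^1\|V\|_\infty^2dt\le Cc^2$, Gronwall's inequality gives $\int_I\|\nabla w\|_2^2dt\le Cc^2$.

*Step 3: restart.* Choose $t_1\in[1/16,1/8]$ with $\|\nabla w(t_1)\|_2\le Cc$. If $L<\infty$, then $w$ has mean zero. Bernstein's inequality therefore gives $\|e^{s\Delta}w(t_1)\|_\infty\le Ccs^{-1/4}$ for every $L$. Hence $\|e^{s\Delta}u(t_1)\|_\infty\le Ccs^{-\sigma/2}$ for $s\le1$. Step 0, applied from time $t_1$, finishes the proof. ∎

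We record three consequences. Let $M\ge\max(1,R)$.

First, suppose $\|a\|_X\le R$ and $m(a,1)\le M$. Then $\mu_a\le CMc_j$ on each interval $[4^{-j-1},4^{-j}]$ with $j\ge0$, whether or not $c_j\le c_*$. By (2),
$$\int_0^1\mu_a(t)^p\,\frac{dt}t\le CM^{2p}.\tag{4}$$

Second, $c_j\to0$ as $j\to-\infty$, so
$$T^*(a)=\infty\quad\Longleftrightarrow\quad m(a)<\infty.\tag{5}$$

Third, on $\Omega_1$ we have $d_i=0$ for $i\le0$. Thus $c_j\le CR2^{\delta j}$ for $j\le0$ and $a\in\mathcal B_1(R)$. With $T=CM^{16p}$ this gives
$$\mu_a(t)\le1/M\qquad\text{for }a\in\mathcal B_1(R),\ T\le t<T^*(a).\tag{6}$$

## 4. Lipschitz stability in a weak norm

Put $\gamma=\frac12-\frac1p$, so that $\gamma-\alpha=\frac1{2p}$. Define
$$\|f\|_E=\sup_{y\in\mathbb R^3}(1+|y|)^{-1/2}\|f\|_{L^p(y+[0,1]^3)},\qquad \|a\|_W=\sup_{0<t\le1}t^\gamma\|e^{t\Delta}a\|_E .$$
These norms make sense for differences of functions with different periods. For $L\ge1$, (3) gives
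$$t^\gamma\|e^{t\Delta}a\|_{L^p(y+[0,1]^3)}\le Ct^{1/(2p)}\|a\|_X,\qquad\text{and so}\qquad\|a\|_W\le C\|a\|_X.\tag{7}$$

**Lemma 2.** Let $M\ge\max(1,R)$ and $L,L'\in(0,\infty]$. Let $a\in\mathcal B_L(R)$ and $b\in\mathcal B_{L'}(R)$ have solutions $u(x,t)$ and $v(x,t)$. If $m(a,1)\le M$ and $m(b,1)\le M$, then
$$|u(0,1)-v(0,1)|\le\Gamma\|a-b\|_W,\qquad\text{where }\Gamma=\Gamma(M)=\lceil\exp(CM^{2p})\rceil.$$

*Proof.* On $\mathbb R^3$ the difference $z=u-v$ satisfies
$$z=e^{t\Delta}(a-b)-B(u,z)-B(z,v).$$
The function $Z(t)=t^\gamma\|z(t)\|_E$ is bounded on $(0,1]$, since $\gamma>\alpha$.

We have $\|f(\cdot-h)\|_E\le(1+|h|)^{1/2}\|f\|_E$. Hence (1) gives $\|K_t*f\|_E\le Ct^{-1/2}\|f\|_E$ for $t\le1$. With $\mu=\mu_a+\mu_b$, it follows that
$$Z(t)\le\|a-b\|_W+C\int_0^t\Big(1-\frac st\Big)^{-1/2}\Big(\frac st\Big)^{1/p}\mu(s)Z(s)\frac{ds}s .$$
The conjugate exponent $p'$ is less than $2$. So Hölder's inequality for the measure $ds/s$ yields
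$$Z(t)^p\le C\|a-b\|_W^p+C\int_0^t\mu(s)^pZ(s)^p\frac{ds}s .$$
By Gronwall's inequality and (4), $\sup Z\le\exp(CM^{2p})\|a-b\|_W$.

Applying Hölder's inequality on unit cubes and summing, we get from (1)
$$|K_t*f(0)|\le Ct^{-1/2-3/(2p)}\|f\|_E\qquad(t\le1).$$
In the same way, $|e^{\Delta}(a-b)(0)|\le C\|e^{\Delta/2}(a-b)\|_E$. Therefore
$$|z(0,1)|\le C\|a-b\|_W+CM\sup Z\int_0^1(1-s)^{-\frac12-\frac3{2p}}s^{-1+\frac1p}ds .$$
The integral is finite because $p>3$. ∎

Let $\theta>0$ and suppose $m(a)>\theta$. Let $t_0$ be the first time at which $\mu_a(t_0)=\theta$. The function $u(t_0)$ is periodic or tends to zero at infinity, so $|u(t_0)|$ attains its maximum at some $x_0$. We call
$$\tilde a=S_{x_0,\sqrt{t_0}}\,a$$
a *normalisation of $a$ at level $\theta$*, with *hitting time* $t_0$. It satisfies $m(\tilde a,1)=|\tilde u(0,1)|=\theta$.

**Lemma 3.** Let $M\ge\max(1,R)$ and $0<\theta\le M$. Let $\tilde a$ be a normalisation at level $\theta$ of some $a\in\mathcal B_L(R)$. Then, for every $L'$ and every $b\in\mathcal B_{L'}(R)$,
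$$\theta\le m(b,1)+\Gamma\|\tilde a-b\|_W .$$

*Proof.* This is trivial if $m(b,1)>M$. Otherwise apply Lemma 2 to $\tilde a$ and $b$. ∎

## 5. Changing the domain and discretising the ball

**Lemma 4.** Let $n\ge4$ be an integer and let $L,L'\in[4^{n+1},\infty]$. For every $a\in\mathcal B_L(R)$ there is $b\in\mathcal B_{L'}(R)$ with
$$\|a-b\|_W\le CRn^{-1/p}.$$

*Proof. Step 1: cutting off at a scale where $a$ is small.* By (2) there is $j\in[n,2n]$ with $c:=c_{-j}(a)\le CRn^{-1/p}$. Put
$$\lambda=2^j,\qquad f=S_{0,\lambda}a,\qquad \ell=L/\lambda,\qquad \ell'=L'/\lambda.$$
Then $\ell,\ell'\ge4$ and $c_0(f)=c$. Write $f=f_-+f_+$, where
$$f_-=\sum_{i\le0}P_if,\qquad f_+=\operatorname{curl}\psi,\qquad\psi=\sum_{i\ge1}\operatorname{curl}(-\Delta)^{-1}P_if .$$
Since $\delta\le\min(1/2,3/r)$, (2) gives
$$\|f_-\|_\infty+\|\psi\|_{L^r(\Omega_\ell)}\le Cc,\qquad\text{and also }\|\nabla\psi\|_{L^2(\Omega_\ell)}\le Cc\ \text{ if }r=2.\tag{8}$$

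Fix a smooth $\chi$ with $0\le\chi\le1$, supported in $\{|x|<1\}$ and equal to $1$ on $\{|x|\le1/2\}$. Let $\Pi$ denote periodisation with period $\ell'$, or the identity if $\ell'=\infty$. Define
$$g=\Pi\operatorname{curl}(\chi\psi)=\Pi(\chi f_++\nabla\chi\times\psi).$$
This is a divergence-free field of mean zero on $\Omega_{\ell'}$.

*Step 2: we claim $\|g\|_X\le R+Cc$.* Write $D_h\phi=\phi(\cdot-h)-\phi$. A unit ball embeds in both domains, and $D_h\chi$ is supported in two unit balls. So for any $\phi$ on $\Omega_\ell$,
$$\|\Pi(\chi\phi)\|_r\le\|\phi\|_r,\qquad\|\Pi((D_h\chi)\phi)\|_r\le C\min(1,|h|)\|\phi\|_r .\tag{9}$$
Also, by (8), $\|\Pi(\chi f_-)\|_r+\|\Pi(\nabla\chi\times\psi)\|_r\le Cc$.

For $X=L^3$, the claim follows from $\chi f_+=\chi f-\chi f_-$.

For $X=\dot H^{1/2}$, Plancherel's theorem gives
$$\|\phi\|_X^2=k_0\int_{\mathbb R^3}\|D_h\phi\|_2^2\,|h|^{-4}dh,$$
with the same constant $k_0$ on every domain. We have $D_h(\chi f_+)=\chi D_hf_++(D_h\chi)f_+(\cdot-h)$. Hence (8) and (9) give
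$$\|\Pi(\chi f_+)\|_X\le\|f_+\|_X+C\|f_+\|_2\le R+Cc.$$
The other term of $g$ has $H^1$ norm at most $Cc$.

For the Besov spaces, let $G_t$ be the heat kernel on $\mathbb R^3$. Then
$$e^{t\Delta}\operatorname{curl}(\chi\psi)=\chi e^{t\Delta}(f-f_-)+\int_{\mathbb R^3}\nabla G_t(h)\times\big[(D_h\chi)\,\psi(\cdot-h)\big]dh .$$
The integral $\int|h||\nabla G_t(h)|\,dh$ is a finite constant, so (8) and (9) give
$$\|e^{t\Delta}g\|_r\le\|e^{t\Delta}f\|_r+Cc.$$
We use this for $t\le1$. For $t\ge1$ we use $\|e^{t\Delta}g\|_r\le Ct^{-1/2}\|\Pi(\chi\psi)\|_r\le Cct^{-1/2}$. Since $3<r<\infty$, the function $t^{(1-3/r)/2}\min(1,t^{-1/2})$ lies in $L^q(dt/t)$. This proves the claim.

*Step 3: closeness.* We have $f-g=f_-+\operatorname{curl}(\psi-\Pi(\chi\psi))$. The field $\psi-\Pi(\chi\psi)$ vanishes on $\{|x|\le1/2\}$ and has $L^1$ norm at most $Cc$ on every unit ball. Moreover $|\nabla G_t(h)|\le Ce^{-|h|^2/8}$ for $|h|\ge1/4$ and $t\le1$. Thus
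$$|e^{t\Delta}(f-g)(x)|\le Cc\qquad(|x|\le1/4,\ t\le1).$$

Let $a'=S_{0,1/\lambda}\,g$, a datum on $\Omega_{L'}$. Then $|e^{t\Delta}(a-a')|\le Cc/\lambda$ for $|x|\le\lambda/4$ and $t\le1$. This controls the cubes with $|y|\le\lambda/8$ in the definition of $E$. On the remaining cubes use (7) and the weight. We obtain
$$\|a-a'\|_W\le CR\lambda^{-1/2}\le CR2^{-n/2}.$$

Finally put $b=Ra'/(R+Cc)$, with the constant from Step 2. Then $b\in\mathcal B_{L'}(R)$, and $\|a'-b\|_W\le Cc$ by (7). ∎

For data on $\Omega_1$, define
$$|f|_*=\sup_{t>0}t^\gamma\|e^{t\Delta}f\|_{L^p(\Omega_1)}.$$
Only the blocks $P_if$ with $i\ge1$ occur, and $\gamma>\alpha$. So (2) gives $|f|_*\le C\|f\|_X$. A unit cube is covered by at most $(1+\lambda)^3$ period cells of $\Omega_{1/\lambda}$. Scaling therefore gives
$$\|S_{x_0,\lambda}f\|_W\le(1+\lambda)^{3/p}\lambda^{-1/p}|f|_* .\tag{10}$$

**Lemma 5.** For rational $R>0$ and integer $N\ge C$, one can construct a set $\mathcal N\subset\mathcal B_1(R)$ of at most $e^{N^4}$ trigonometric polynomials, of degree less than $N$ in each variable, with the following property. For each $a\in\mathcal B_1(R)$ there is $b\in\mathcal N$ with
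$$|a-b|_*\le CRN^{-1/(2p)}.$$
The same holds for the $\dot H^s$ balls of Theorem C, with $X=\dot H^{1/2}$.

*Proof.* Let $\|\cdot\|$ be the norm defining the ball. Consider the finitely many real fields
$$\sum_{0<|k|_\infty<N}\Big(I-\frac{k\otimes k}{|k|^2}\Big)z_ke^{2\pi ik\cdot x},\qquad z_{-k}=\bar z_k,\quad z_k\in RN^{-6}(\mathbb Z+i\mathbb Z)^3,\quad|z_k|\le RN^2 .$$
There are at most $e^{N^4}$ of them. Compute the norm of each with error at most $R/(4N)$. Each norm is given by a finite sum or an explicit integral, and the Besov integrals have explicit tail bounds. Let $\mathcal N$ consist of the fields whose computed norm is at most $R-R/(4N)$. These all lie in the ball.

Given $a$ in the ball, let $a_N$ be its product Fejér mean of order $N$. It is an average of translates of $a$, so $\|a_N\|\le R$. The first absolute moment of the Fejér kernel is at most $CN^{-1/2}$. Hence (3) gives
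$$|a-a_N|_*\le CR\sup_{t>0}t^{1/(2p)}\min\big(1,(Nt)^{-1/2}\big)\le CRN^{-1/(2p)}.\tag{11}$$

By (2), $|\hat a(k)|\le CR|k|$. Rounding the coefficients of $(1-1/N)a_N$ therefore produces one of the fields listed above. Call it $b$. Each mode with a unit coefficient has norm at most $CN$, so the rounding error has norm at most $CN^3\cdot N\cdot RN^{-6}=CRN^{-2}$. Thus $\|b\|\le R-R/(2N)$, which implies $b\in\mathcal N$. Also $|a_N-b|_*\le CR/N$. ∎

## 6. Proof of Theorem B

### Parameters

Let $\Gamma$ be as in Lemma 2 and $T$ as in (6). Put
$$\varepsilon=\frac1{2M\Gamma},\qquad n=\lceil(CM/\varepsilon)^p\rceil,\qquad\Lambda=4^{n+1},\qquad\tau=\Lambda^{-2},\qquad N=\lceil(CMT\Lambda/\varepsilon)^{2p}\rceil .$$
These have the stated sizes. Let $\mathcal N$ be given by Lemma 5. With the constants large enough, Lemmas 4 and 5 and (10) give two properties.

**(P1)** If $L,L'\in[\Lambda,\infty]$, then each element of $\mathcal B_L(R)$ is within $\varepsilon$ in $W$ of an element of $\mathcal B_{L'}(R)$.

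**(P2)** For each $a\in\mathcal B_1(R)$ there is $b\in\mathcal N$ with $\|S_{x_0,\lambda}(a-b)\|_W\le\varepsilon$ for all $x_0$ and all $\lambda\in[\sqrt\tau,\sqrt T]$.

Write
$$F_L=\sup_{a\in\mathcal B_L(R)}m(a,1),\qquad \Phi(t)=\max_{b\in\mathcal N}m(b,t).$$
By scaling, $F_\infty=F_{\mathbb R}(R)$ and $F_\Lambda=\sup_{a\in\mathcal B_1(R)}m(a,\tau)$.

### The whole space

Let $L,L'\in[\Lambda,\infty]$ and $0<\theta<[F_L]_M$. Some $a\in\mathcal B_L(R)$ has a normalisation $\tilde a$ at level $\theta$ with hitting time $t_0\le1$. The period of $\tilde a$ is $L/\sqrt{t_0}\ge\Lambda$. By (P1) there is $a'\in\mathcal B_{L'}(R)$ with $\|\tilde a-a'\|_W\le\varepsilon$. Lemma 3 gives $\theta\le F_{L'}+\Gamma\varepsilon$. Hence
$$[F_L]_M\le F_{L'}+\frac1{2M}\qquad(L,L'\in[\Lambda,\infty]).\tag{12}$$

Now take $L'=\Lambda$ in this argument. Then $a'=S_{0,\sqrt\tau}\,a''$ for some $a''\in\mathcal B_1(R)$. By (P2) there is $b\in\mathcal N$ with $\|\tilde a-S_{0,\sqrt\tau}\,b\|_W\le2\varepsilon$. Since $m(S_{0,\sqrt\tau}\,b,1)=m(b,\tau)$, Lemma 3 gives
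$$[F_L]_M\le \Phi(\tau)+\frac1M\qquad(L\in[\Lambda,\infty]).\tag{13}$$

In the other direction, (12) gives $[\Phi(\tau)]_M\le[F_\Lambda]_M\le F_\infty+1/(2M)$. Together with (13) for $L=\infty$, this proves the first estimate of Theorem B.

### The torus

Clearly $\Phi(T)\le F_{\mathbb T}(R)$. Let $1/M<\theta<[F_{\mathbb T}(R)]_M$. Choose $a\in\mathcal B_1(R)$ with $m(a)>\theta$, and normalise it at level $\theta$. By (6) the hitting time satisfies $t_0\le T$.

If $t_0\le\tau$, then $\theta\le[F_\Lambda]_M\le \Phi(T)+1/M$ by (13).

If $\tau<t_0\le T$, take $b$ from (P2) and apply Lemma 3 to $S_{x_0,\sqrt{t_0}}\,b$. This gives $\theta\le m(b,t_0)+\Gamma\varepsilon\le \Phi(T)+1/M$.

Thus $[F_{\mathbb T}(R)]_M\le \Phi(T)+1/M$, which proves the second estimate.

### The Galerkin computation

This step is a standard error estimate, in the spirit of [3]. Fix $b\in\mathcal N$ and $T'\in\{\tau,T\}$, and choose an integer $A\ge1+\|b\|_{H^2}$. Let $u$ be the solution with datum $b$. Let $t_1$ be the smaller of $T'$ and the first time, if any, at which $\mu_b=M$. The local bound for bounded data and the definition of $t_1$ give
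$$\|u(t)\|_\infty\le D:=CAM\qquad(0\le t\le t_1).$$

Let $u_J$ be the Galerkin solution with modes $|k|_\infty\le J$, where $J\ge N$. Consider an interval $[0,t]\subset[0,t_1]$ on which $\|u_J\|_\infty\le2D$. The $H^2$ energy estimate and the inequality $\|f\otimes f\|_{H^2}\le C\|f\|_\infty\|f\|_{H^2}$ give
$$\|u\|_{H^2}+\|u_J\|_{H^2}\le Ae^{CD^2T}.$$
The discarded modes of $u_J\otimes u_J$ thus have $L^2$ norm at most $J^{-2}Ae^{CD^2T}$. The $L^2$ energy estimate for the difference gives $\|u-u_J\|_2\le J^{-2}Ae^{CD^2T}$. By Agmon's inequality $\|f\|_\infty\le C\|f\|_2^{1/4}\|f\|_{H^2}^{3/4}$,
$$\|u-u_J\|_\infty\le J^{-1/2}Ae^{CD^2T}.$$

Choose $J$ so that the right side is at most $1/(2M\sqrt T)$. By continuity, the estimate then holds on all of $[0,t_1]$. Consequently
$$\Big|[m(b,T')]_M-\big[\sup_{t\le T'}\sqrt t\,\|u_J(t)\|_\infty\big]_M\Big|\le\frac1{2M}.$$
This is immediate if $t_1=T'$. If $t_1<T'$, both terms lie in $[M-1/(2M),M]$.

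The Galerkin system is a polynomial ODE with computable coefficients and nonincreasing energy. The last supremum can therefore be computed to within $1/(2M)$, for example by Euler's method with its usual error bound. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

### The algorithms

Let $F$ be $F_{\mathbb R}(R)$ or $F_{\mathbb T}(R)$. For successive integers $M\ge\max(3,R)$, use Theorem B to compute a rational $g_M$ with $|g_M-[F]_M|\le2/M$. **Halt if $g_M<M-2/M$.**

If the algorithm halts, then $[F]_M<M$. So $F<M$ and the ball is regular. Conversely, suppose $F<\infty$ and $M\ge\max(3,R,F+2)$. Then
$$g_M\le M-2+2/M<M-2/M.$$
Thus the algorithm halts exactly when $F<\infty$, and it does so by the stated stage.

By (12), $[F_{\mathbb R}(R)]_M\le F_{\mathbb T}(R)+1/(2M)$ for all large $M$. Hence $F_{\mathbb R}(R)\le F_{\mathbb T}(R)$. So finiteness of $F_{\mathbb T}(R)$ implies that both balls are regular.

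It remains to show that regularity implies finiteness. On $\mathbb R^3$ this is essentially known [10–13]. We give a short proof from Lemma 3, using the profile-counting idea of [10, 13].

### If $\mathcal B_\infty(R)$ is regular, then $F_{\mathbb R}(R)<\infty$

Write $U_a(x,t)=\sqrt t\,|e^{t\Delta}a(x)|$. We need three facts.

*(i) Compactness.* Every sequence in $\mathcal B_\infty(R)$ has a subsequence converging in $\mathcal S'$. The limit lies in the ball, by lower semicontinuity of the norm. By (3) the heat extensions converge locally uniformly in $\mathbb R^3\times(0,\infty)$. Estimate (7) and the weight control small $t$ and large $|y|$, so the subsequence also converges in $W$.

*(ii) There is $\kappa=\kappa(R)>0$ such that $\phi\in\mathcal B_\infty(R)$ and $m(\phi)>1$ imply $\sup U_\phi>\kappa$.* Let $\tilde\phi$ be a normalisation at level $1$. Lemma 3 with $b=0$ gives $\|\tilde\phi\|_W\ge1/\Gamma(\max(1,R))$. If $U_\phi\le\kappa$ everywhere, the same is true of $U_{\tilde\phi}$. Then (7) gives
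$$\|\tilde\phi\|_W\le\sup_{t\le1}\min\big(CRt^{1/(2p)},\,\kappa t^{-1/p}\big)\le(CR)^{2/3}\kappa^{1/3}.$$
This is a contradiction when $\kappa$ is small.

*(iii) Few boxes are active.* Partition $\mathbb R^3\times(0,\infty)$ into boxes $Q\times(4^{-j-1},4^{-j}]$, where $Q$ is a dyadic cube of side $2^{-j}$. Call a box *active* for $a\in\mathcal B_\infty(R)$ if $U_a>\kappa$ somewhere in it. By (3),
$$\iint U_a^p\,t^{-5/2}dx\,dt\le CR^p,\qquad\sqrt t\,|\nabla U_a|+t|\partial_tU_a|\le CR\quad\text{a.e.}$$
By the second bound, each active box contributes at least a fixed positive amount to the integral. So the number of active boxes is bounded in terms of $R$.

Now suppose $a_k\in\mathcal B_\infty(R)$ and $m(a_k)\to\infty$. We pass to subsequences freely. By (iii) we may assume that the number of active boxes of $a_k$ is constant. Pick a point $(x_{k,i},t_{k,i})$ in the $i$th box. By (i) we may assume
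$$S_{x_{k,i},\sqrt{t_{k,i}}}\,a_k\to\phi_i\in\mathcal B_\infty(R)\qquad\text{for each }i.$$
By regularity and (5), each $m(\phi_i)$ is finite. Choose $M>\max(1,R)$ larger than all of them.

For large $k$, let $\tilde a_k=S_{x_k,\sqrt{t_k}}\,a_k$ be a normalisation at level $M$. By (i) we may assume $\tilde a_k\to\phi\in\mathcal B_\infty(R)$. Lemma 3 gives $m(\phi)\ge M$.

By (ii), $U_\phi(x,t)>\kappa$ at some point $(x,t)$. For large $k$, the point $(x_k+\sqrt{t_k}\,x,\ t_kt)$ therefore lies in an active box of $a_k$. We may assume that the index $i$ of this box is constant. Then $t_k/t_{k,i}$ is bounded above and away from zero, and $|x_k-x_{k,i}|/\sqrt{t_{k,i}}$ is bounded.

Passing to the limit gives $\phi=S_{y,\lambda}\phi_i$ for some $y\in\mathbb R^3$ and $\lambda>0$. Hence $m(\phi)=m(\phi_i)<M$, a contradiction.

### If both balls are regular, then $F_{\mathbb T}(R)<\infty$

Suppose $a_k\in\mathcal B_1(R)$ and $m(a_k)\to\infty$. Along a subsequence, the Fourier coefficients of $a_k$ converge to those of some $a\in\mathcal B_1(R)$. By (11), $|a_k-a|_*\to0$. We know that $m(a)$ and $F_{\mathbb R}(R)$ are finite. Choose an integer
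$$M>\max\big(3,\,R,\,m(a),\,F_{\mathbb R}(R)+1\big),$$
and take the corresponding parameters from Section 6.

By (12), $F_\Lambda<M$. Together with (6), this shows that the hitting time $t_k$ of level $M$ for $a_k$ lies in $[\tau,T]$. Let $S_k=S_{x_k,\sqrt{t_k}}$ be the normalising map. Lemma 3 with $b=S_ka$, followed by (10), gives
$$M\le m(a)+\Gamma\|S_k(a_k-a)\|_W\longrightarrow m(a).$$
This contradiction proves Theorem A. ∎

## 8. Proof of Theorem C

Take $X=\dot H^{1/2}$, so that $p=4$, and allow constants to depend on $s$. The $\dot H^s$ ball of radius $R$ lies in $\mathcal B_1(R)$. Its elements satisfy $d_i\le CR2^{-i(s-1/2)}$ for $i\ge1$. Hence
$$c_j\le CR2^{-\delta'j}\quad(j\ge0),\qquad\text{where }\delta'=\tfrac12\min(\delta,s-\tfrac12).$$
By Lemma 1 there is $\Lambda\le(CM)^C$ such that $\mu_a(t)\le1/M$ for all $a$ in the ball and all $t\le\tau:=\Lambda^{-2}$ with $t<T^*(a)$. Together with (6), this puts every hitting time of a level $\theta>1/M$ in $[\tau,T]$.

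Define $\varepsilon$ and $N$ as in Section 6, using this $\Lambda$. Then $N\le\exp(CM^8)$, and Lemma 5 gives (P2) for the $\dot H^s$ ball. The torus argument of Section 6 applies, and the case $t_0\le\tau$ does not occur. The Galerkin step is unchanged. So the algorithm of Section 7 halts exactly when $m$ is bounded on the ball.

Finally, suppose the ball is regular. It is closed under coefficientwise limits, and the hitting times already lie in $[\tau,T]$. The last argument of Section 7 therefore shows that $m$ is bounded on it, with no use of $F_{\mathbb R}$. ∎
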